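\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\zv}{\boldsymbol{0}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\inner}[2]{\left\langle{#1},{#2}\right\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{center}
{\large\bf A short proof that six invariants determine\\
a cuspidal edge up to order three}\\[2mm]
Claude. Autonomous unpublished manuscript
\begin{quote}
{\small
We give a short proof of the theorem of Martins and Saji that six
invariants determine a cuspidal edge up to order three.
The proof rests on one explicit substitution, read off from the
Gram--Schmidt process for three derivatives of the map.
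It needs neither an exact normal form nor the invariance of the
formulas defining the curvatures. We recover both as corollaries.}
\end{quote}
\end{center}

\section{Introduction}

Cuspidal edges are the most common singularities of wave fronts in
$\R^3$ (see \cite{AGV}). Saji, Umehara and Yamada \cite{SUY} attached
to them the singular curvature $\kappa_s$ and the limiting normal
curvature $\kappa_\nu$, whose absolute value is written $\kappa_n$.
The cuspidal curvature $\kappa_c$ was introduced in \cite{MSUY}.
Martins and Saji \cite{MS} added the cusp-directional torsion
$\kappa_t$ and the edge inflectional curvature $\kappa_i$. Their main
theorem \cite[Theorem 6.1]{MS} says that, if $\kappa_n\ne0$, the values
of $\kappa_s,\kappa_n,\kappa_c,\kappa_t,\kappa_i$ and of the torsion
$\tau$ of the edge determine the $3$-jet, up to diffeomorphisms of the
source and isometries of the target. It also says that $\tau$ and
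$\kappa_i$ can be replaced by $\kappa_s'$ and $\kappa_n'$.

The proof in \cite{MS} reduces the map to a normal form of Monge type
by a chain of coordinate changes, rotations and divisions. A second
route is provided by the normal form of Fukui \cite{F} (see also
\cite[Section 4]{HNSUY} and \cite[Section 2]{H}). There the surface is
cut by the normal planes of the edge, and each sectional cusp is
reparametrized so that $t^2/2$ is its arc length. On both routes the
invariants are evaluated in the special coordinates so obtained. Hence
one must also know that their defining formulas do not depend on the
vector fields used to write them. This takes separate computations:
\cite[Lemma 4.2, Propositions 5.1 and 5.4]{MS} for
$\kappa_n,\kappa_t,\kappa_i$, and \cite{SUY,MSUY} for
$\kappa_s,\kappa_c$.

In this paper we prove the theorem without the exact reduction and
without these invariance computations. We keep whichever vector fields
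$\xi,\eta$ were used to define the invariants of the map $f$, and
orthonormalize $\xi f$, $\eta\eta f$, $\eta\eta\eta f$ along the edge
$\hat\gamma$. This gives a frame $\{\e,\bb,\nu\}$. Let $v$ be the time
along the flow of $\eta$. The displacement from the edge is a multiple
of $v^2$, so products of two displacements vanish modulo $v^4$.
Consequently the Gram--Schmidt coefficients can be inserted directly
into a single substitution, polynomial in $v$, which gives
\[
f=\hat\gamma(s)+\frac{t^2}{2}\,\bb(s)
 +\frac{t^3}{6}\,\kappa_c(s)\,\nu(s)+O(t^4)
\]
(Section \ref{sec:form}). The other invariants are components of
derivatives of the frame (Section \ref{sec:curv}), and the theorem is
read off from this formula (Section \ref{sec:main}). In the appendix,
which the proof does not use, we deduce the invariance statements and
the normal form of \cite{MS}.

The displayed expansion is not itself new: it is Fukui's normal form
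truncated at order three in $t$. The frame and its Frenet--Serret type
equations are found in the work of Izumiya, Saji and Takeuchi
\cite{IST} and in \cite{F}, and our choice of $t$ is a truncated
version of the normalization of a plane cusp in
\cite[Lemma A.2]{MS}. What we contribute is the derivation in one step
from arbitrary vector fields. It uses only calculus and the existence
of flows, and no result of the cited papers.

\section{Preliminaries}\label{sec:prelim}

All germs are of class $C^\infty$, and $\R^2$, $\R^3$ carry their usual
orientations. We write $O(j)$ for a germ whose derivatives of order
less than $j$ vanish at the origin, and $O(v^j)$ for $v^j$ times a
smooth germ.

A map-germ $f:(\R^2,\zv)\to(\R^3,\zv)$ is a \emph{cuspidal edge} if
$f=T(x,y^2,y^3)$ for some coordinates $(x,y)$ centered at $\zv$ and
some diffeomorphism-germ $T$ of $(\R^3,\zv)$. Changing the sign of $x$
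if necessary, we take $(x,y)$ positively oriented. Denoting the partial
derivatives of $T$ by $T_1,T_2,T_3$, we have
\[
f_x\times f_y=yN,\qquad N=T_1\times(2T_2+3yT_3)\ne\zv .
\]
So the singular set is $S(f)=\{y=0\}$, and $\partial_y$ spans
$\ker df$ there. The unit normal fields are $n=\pm N/|N|$, and the
\emph{signed area density} is $\lambda=\det(f_x,f_y,n)=\pm y|N|$.

Following \cite{MS}, a positively oriented frame field $(\xi,\eta)$ on
$(\R^2,\zv)$ is an \emph{adapted pair} if, on $S(f)$, the field $\xi$
is tangent to $S(f)$ and $\eta f=\zv$. Here $\eta f$ means $df(\eta)$.
Fix any adapted pair. Then $\xi f\times\eta f=\delta\lambda n$ with
$\delta>0$, and $\eta\lambda\ne0$ on $S(f)$. Applying $\eta$ gives
$\xi f\times\eta\eta f=\delta(\eta\lambda)n\ne\zv$ on $S(f)$. Thus on
$S(f)$ we can set
\begin{equation}\label{eq:nu}
D=|\xi f\times\eta\eta f|,\qquad
\nu=\frac{\xi f\times\eta\eta f}{D}=\sgn(\eta\lambda)\,n .
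\end{equation}

Let $\gamma(u)$ parametrize $S(f)$ in the direction of $\xi$, with
$\gamma(0)=\zv$, so that $\hat\gamma=f\circ\gamma$ has unit speed.
Functions on $S(f)$ are regarded as functions of $u$, and a prime
denotes $d/du$. Put $\e=\hat\gamma'$ and $\bb=\nu\times\e$. Then
$\{\e,\bb,\nu\}$ is a positive orthonormal frame, and along $S(f)$
\begin{equation}\label{eq:GS}
\xi f=\ell\,\e,\qquad
\eta\eta f=a\,\e+m^2\,\bb,\qquad
\eta\eta\eta f=p\,\e+q\,\bb+r\,\nu
\end{equation}
for smooth functions $\ell,a,m,p,q,r$ of $u$ with $\ell,m>0$. Indeed,
$\eta\eta f$ is orthogonal to $\nu$, and
$\inner{\eta\eta f}{\bb}=D/\ell>0$. In particular $D=\ell m^2$.

\section{Third-order form of cuspidal edges}\label{sec:form}

In this section we turn the coefficients of \eqref{eq:GS} into a change
of coordinates.

Give the coordinates $(u,v)$ to the point reached from $\gamma(u)$ by
following $\eta$ for time $v$. Since $(\xi,\eta)$ is a positive frame,
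these are positively oriented coordinates, and $\partial_v=\eta$.
Taylor's formula in $v$ reads
\begin{equation}\label{eq:taylor}
f=\hat\gamma+\frac{v^2}{2}(a\,\e+m^2\,\bb)
 +\frac{v^3}{6}(p\,\e+q\,\bb+r\,\nu)+O(v^4).
\end{equation}
Here and below, a function written without its argument is evaluated
at $u$. Set
\begin{equation}\label{eq:subst}
s=u+\frac{a}{2}v^2+\frac{p}{6}v^3,\qquad
t=mv+\frac{q}{6m}v^2,\qquad
k=\frac{r}{m^3}.
\end{equation}
The Jacobian of $(s,t)$ at the origin is $m(0)>0$, so $(s,t)$ are
positively oriented coordinates. Moreover $t/v$ does not vanish, so
$O(v^4)$ and $O(t^4)$ mean the same. Because $s-u$ and $t^2$ are both
$O(v^2)$, we have, modulo $O(v^4)$,
\begin{align*}
\hat\gamma(s)&\equiv\hat\gamma
  +\Big(\frac{a}{2}v^2+\frac{p}{6}v^3\Big)\e,\\
\frac{t^2}{2}\,\bb(s)&\equiv
  \Big(\frac{m^2}{2}v^2+\frac{q}{6}v^3\Big)\bb,\\
\frac{t^3}{6}\,k(s)\nu(s)&\equiv\frac{r}{6}v^3\,\nu .
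\end{align*}
The right-hand sides add up to \eqref{eq:taylor}. This proves the next
statement.

\begin{theorem}\label{thm:form}
For a cuspidal edge $f$ and any adapted pair, the coordinates
\eqref{eq:subst} satisfy
\begin{equation}\label{eq:form}
f=\hat\gamma(s)+\frac{t^2}{2}\,\bb(s)+\frac{t^3}{6}\,k(s)\nu(s)+O(t^4).
\end{equation}
\end{theorem}

\section{Curvatures and the frame along the edge}\label{sec:curv}

In this section we express the invariants through the frame. They are
defined on $S(f)$ by
\begin{equation}\label{eq:def}
\begin{gathered}
\kappa_s=\frac{\det(\xi f,\xi\xi f,\nu)}{|\xi f|^3},\qquad
\kappa_\nu=\frac{\inner{\xi\xi f}{\nu}}{|\xi f|^2},\qquad
\kappa_n=|\kappa_\nu|,\\[1mm]
\kappa_c=\frac{|\xi f|^{3/2}\inner{\eta\eta\eta f}{\nu}}{D^{3/2}},\qquad
\kappa_t=\frac{\inner{\xi\eta\eta f}{\nu}
   -\kappa_\nu\inner{\xi f}{\eta\eta f}}{D},\\[1mm]
\kappa_i=\frac{\inner{\xi\xi\xi f}{\nu}
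   -3\kappa_\nu\inner{\xi f}{\xi\xi f}}{|\xi f|^3}.
\end{gathered}
\end{equation}
These are the formulas of \cite[Sections 4 and 5]{MS}, in which we have
used \eqref{eq:nu} to write $\nu$ for $\sgn(\eta\lambda)n$ and
$D\inner{X}{\nu}$ for $\det(\xi f,\eta\eta f,X)$. We denote by $\kappa$
the curvature of $\hat\gamma$, and by $\tau$ its torsion where
$\kappa\ne0$.

Replacing $(\xi,\eta)$ by $(-\xi,-\eta)$ reverses $\nu$ and
$\kappa_\nu$, and visibly preserves
$\kappa_s,\kappa_n,\kappa_c,\kappa_t,\kappa_i$ and $\tau$. So we can
always arrange
\begin{equation}\label{eq:sign}
\kappa_\nu(0)\ge0 .
\end{equation}
The derivatives $\kappa_s'$ and $\kappa_n'$ do depend on the direction
of the edge. As in \cite[Theorem 4.4]{MS}, where \eqref{eq:sign} is the
condition $b_{20}\ge0$, they are taken under \eqref{eq:sign}, and
$\kappa_n'(0)$ stands for $\kappa_\nu'(0)$. This is the derivative of
$\kappa_n$ at $0$ whenever that derivative exists.

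\begin{lemma}\label{lem:frame}
We have $\kappa_c=k$ and
\[
\kappa_s=\inner{\e'}{\bb},\quad
\kappa_\nu=\inner{\e'}{\nu},\quad
\kappa_t=\inner{\bb'}{\nu},\quad
\kappa_i=\inner{\e''}{\nu}.
\]
\end{lemma}

\begin{proof}
Since $D=\ell m^2$, we get $\kappa_c=r/m^3=k$. On $S(f)$ the field
$\xi$ acts as $\ell\,d/du$. Hence $\xi\xi f=\ell\ell'\e+\ell^2\e'$,
which gives the formulas for $\kappa_s$ and $\kappa_\nu$. In the same
way, \eqref{eq:GS} gives
\begin{align*}
\inner{\xi\eta\eta f}{\nu}&=\ell a\kappa_\nu+\ell m^2\inner{\bb'}{\nu},
&\inner{\xi f}{\eta\eta f}&=\ell a,\\
\inner{\xi\xi\xi f}{\nu}&=3\ell^2\ell'\kappa_\nu+\ell^3\inner{\e''}{\nu},
&\inner{\xi f}{\xi\xi f}&=\ell^2\ell'.
\end{align*}
When these are put into \eqref{eq:def}, the terms containing
$\kappa_\nu$ cancel, leaving the formulas for $\kappa_t$ and
$\kappa_i$.
\end{proof}

As the frame is orthonormal, the lemma says that
\begin{equation}\label{eq:darboux}
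\e'=\kappa_s\bb+\kappa_\nu\nu,\qquad
\bb'=-\kappa_s\e+\kappa_t\nu,\qquad
\nu'=-\kappa_\nu\e-\kappa_t\bb .
\end{equation}
Thus $\kappa^2=\kappa_s^2+\kappa_\nu^2$ and
$\e''=-\kappa^2\e+\mu\bb+\kappa_i\nu$, where we put
$\mu=\inner{\e''}{\bb}$. Differentiating the first equation of
\eqref{eq:darboux}, and using $\kappa^2\tau=\det(\e,\e',\e'')$, we
obtain
\begin{equation}\label{eq:rel}
\mu=\kappa_s'-\kappa_\nu\kappa_t,\qquad
\kappa_i=\kappa_\nu'+\kappa_s\kappa_t,\qquad
\kappa^2\tau=\kappa_s\kappa_i-\kappa_\nu\mu .
\end{equation}

\section{Determination up to order three}\label{sec:main}

The Taylor polynomial of degree three of \eqref{eq:form} is
\[
s\,\e+\frac{s^2}{2}\e'+\frac{s^3}{6}\e''
+\frac{t^2}{2}\bb+\frac{st^2}{2}\bb'+\frac{t^3}{6}\kappa_c\nu ,
\]
with all coefficients evaluated at $0$. Let $R_f$ be the rotation taking
$\e(0),\bb(0),\nu(0)$ to the standard basis, and let $\phi_f$ send
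$(s,t)$ to the point with these coordinates. By \eqref{eq:darboux},
\begin{equation}\label{eq:jet}
R_f\circ f\circ\phi_f(s,t)=
\begin{pmatrix}
s-\frac16(\kappa_s^2+\kappa_\nu^2)s^3-\frac12\kappa_s st^2\\[1mm]
\frac12\kappa_s s^2+\frac16\mu s^3+\frac12t^2\\[1mm]
\frac12\kappa_\nu s^2+\frac16\kappa_i s^3
 +\frac12\kappa_t st^2+\frac16\kappa_c t^3
\end{pmatrix}+O(4).
\end{equation}
Only the values of $\kappa_s,\kappa_\nu,\kappa_c,\kappa_t,\kappa_i,\mu$
at $0$ appear here, and the theorem of Martins and Saji follows.

\begin{theorem}[{\cite[Theorem 6.1]{MS}}]\label{thm:main}
Let $f,g:(\R^2,\zv)\to(\R^3,\zv)$ be cuspidal edges, with invariants
computed from any adapted pairs. Assume that one of the following holds
at $\zv$.
\begin{enumerate}
\item[\rm(a)] The values of
$\tau,\kappa_s,\kappa_n,\kappa_c,\kappa_t,\kappa_i$ for $f$ and $g$
agree, and $\kappa_n\ne0$.
\item[\rm(b)] The values of
$\kappa_s,\kappa_n,\kappa_c,\kappa_t,\kappa_s',\kappa_n'$ for $f$ and
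$g$ agree, the derivatives being taken under \eqref{eq:sign}.
\end{enumerate}
Then
\[
f-\Phi\circ g\circ\phi=O(4)
\]
for some rotation $\Phi$ of $\R^3$ and some orientation-preserving
diffeomorphism-germ $\phi$ of $(\R^2,\zv)$.
\end{theorem}

\begin{proof}
Arrange \eqref{eq:sign} for both germs, so that $\kappa_\nu=\kappa_n$
at $\zv$. In case (a), the third equation of \eqref{eq:rel} determines
$\mu$, because $\kappa_\nu\ne0$. In case (b), the first two equations
determine $\mu$ and $\kappa_i$. In either case $f$ and $g$ have the
same polynomial in \eqref{eq:jet}. Take $\Phi=R_f^{-1}\circ R_g$ and
$\phi=\phi_g\circ\phi_f^{-1}$.
\end{proof}

\subsection{Example: Direction of the edge}

The convention \eqref{eq:sign} cannot be omitted from (b). Consider the
cuspidal edges
\[
f=\Big(u,\ \frac{v^2}{2},\
 \frac{u^2}{2}+\frac{uv^2}{2}+\frac{v^3}{6}\Big),\qquad
g=\Big(u,\ \frac{u^3}{3}+\frac{v^2}{2},\
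 -\frac{u^2}{2}+\frac{uv^2}{2}+\frac{v^3}{6}\Big),
\]
with the pair $(\partial_u,\partial_v)$. At $\zv$ both have
$\kappa_s=\kappa_i=0$ and $\kappa_c=\kappa_t=1$, while
$(\kappa_\nu,\tau)$ is $(1,0)$ for $f$ and $(-1,2)$ for $g$. By
\eqref{eq:rel}, both have $\kappa_s'=1$ and $\kappa_n'=0$. Suppose that
$G=\Phi\circ g\circ\phi$ equals $f+O(4)$ for an isometry $\Phi$ and a
diffeomorphism $\phi$. The third component of $G_u\times G_v$ is then
$v+O(3)$, so $S(G)$ is a curve $v=O(u^3)$. Along it
$G=f(u,0)+O(u^4)$. Hence the edge of $G$ has zero torsion at $\zv$,
contradicting $|\tau|=2$.

\appendix
\section{Invariance and the exact normal form}

We show here that the two ingredients of the earlier proof follow from
the formulas above.

\begin{corollary}\label{cor:inv}
The functions $\kappa_s,\kappa_n,\kappa_c,\kappa_t,\kappa_i$ are the
same for all adapted pairs.
\end{corollary}

\begin{proof}
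Let $(\tilde\xi,\tilde\eta)$ be another pair. After changing both signs
if necessary, $\tilde\xi$ and $\tilde\eta$ are positive multiples of
$\xi$ and $\eta$ on $S(f)$. By \eqref{eq:nu} the two pairs give the same
frame, so Lemma \ref{lem:frame} settles all cases except $\kappa_c$.

The integral curve of $\tilde\eta$ through $\zv$, with parameter $w$,
satisfies $s=O(w^2)$ and $t=cw+O(w^2)$ for some $c>0$. Along it, the
last two components of \eqref{eq:jet} are $c^2w^2/2+O(w^3)$ and
$\kappa_cc^3w^3/6+O(w^4)$. Thus at $\zv$ the coefficients \eqref{eq:GS}
of the new pair satisfy $\tilde m=c$ and $\tilde r=\kappa_cc^3$, whence
$\tilde r/\tilde m^3=\kappa_c$. The same argument applies at every
point of $S(f)$.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.1]{MS}}]
After a rotation of the target and a change of coordinates in the
source, a cuspidal edge is equal to
\[
\Big(u,\ \frac{\kappa_s}{2}u^2+\frac{\mu}{6}u^3+\frac{v^2}{2},\
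\frac{\kappa_n}{2}u^2+\frac{\kappa_i}{6}u^3
+\frac{\kappa_t}{2}uv^2+\frac{\kappa_c}{6}v^3\Big)+h,
\]
where the coefficients are the values at $\zv$ under \eqref{eq:sign},
$\kappa_c\ne0$, and
\[
h=\big(0,\ u^4h_1(u),\
u^4h_2(u)+u^2v^2h_3(u)+uv^3h_4(u)+v^4h_5(u,v)\big)
\]
for some smooth germs $h_1,\dots,h_5$.
\end{corollary}

\begin{proof}
Let $F=(F_1,F_2,F_3)$ be the germ \eqref{eq:jet}. By \eqref{eq:form},
$F_t=\zv$ on $\{t=0\}$. Use $u=F_1=s+O(3)$ as a new first coordinate.
In the coordinates $(u,t)$, the field $\partial_t$ is still null on
$\{t=0\}$, so $F_2=F_2(u,0)+t^2\rho(u,t)/2$ with $\rho$ smooth. By
\eqref{eq:jet}, $\rho=1+O(2)$. Put $v=t\sqrt{\rho}=t+O(3)$. In the
coordinates $(u,v)$ we have
\[
F=\big(u,\ \alpha(u)+v^2/2,\
\beta_0(u)+v^2\beta_2(u)+v^3\beta_3(u)+v^4h_5(u,v)\big)
\]
by Taylor's formula. Since $F_2$ and $F_3$ have no linear terms and
$(u,v)=(s,t)+O(3)$, their $3$-jets are those of \eqref{eq:jet} with
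$(u,v)$ in place of $(s,t)$. Expanding $\alpha,\beta_0,\beta_2,\beta_3$
in $u$ gives the stated form.

Finally, for the pair $(\partial_x,\partial_y)$ of Section
\ref{sec:prelim} we have $\det(f_x,f_{yy},f_{yyy})=12\det dT\ne0$ at
$\zv$. So $\kappa_c\ne0$ by Corollary \ref{cor:inv}.
\end{proof}

\begin{thebibliography}{9}
\bibitem{AGV}
V. I. Arnol'd, S. M. Gusein-Zade and A. N. Varchenko,
\emph{Singularities of differentiable maps, Vol.~1},
Birkh\"auser, 1985.

\bibitem{F}
T. Fukui,
\emph{Local differential geometry of cuspidal edge and swallowtail},
Osaka J. Math. \textbf{57} (2020), 961--992.

\bibitem{H}
A. Hiramatsu,
\emph{Parallel surfaces of cuspidal cross caps},
arXiv:2605.22224.

\bibitem{HNSUY}
A. Honda, K. Naokawa, K. Saji, M. Umehara and K. Yamada,
\emph{Duality on generalized cuspidal edges preserving singular set
images and first fundamental forms},
arXiv:1906.02556.

\bibitem{IST}
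S. Izumiya, K. Saji and N. Takeuchi,
\emph{Flat surfaces along cuspidal edges},
J. Singul. \textbf{16} (2017), 73--100.

\bibitem{MS}
L. F. Martins and K. Saji,
\emph{Geometric invariants of cuspidal edges},
Canad. J. Math. \textbf{68} (2016), 445--462.
Statement numbers refer to arXiv:1412.4099.

\bibitem{MSUY}
L. F. Martins, K. Saji, M. Umehara and K. Yamada,
\emph{Behavior of Gaussian curvature and mean curvature near
non-degenerate singular points on wave fronts},
arXiv:1308.2136.

\bibitem{SUY}
K. Saji, M. Umehara and K. Yamada,
\emph{The geometry of fronts},
Ann. of Math. (2) \textbf{169} (2009), 491--529.
\end{thebibliography}
\end{document}
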